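\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\surj}{\mathrm{surj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ff}{\mathfrak}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Algebraic Kasparov $K$-theory and $E$-theory spectra}
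\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha represented the unstable, Morita stable and stable universal bivariant homology theories of $k$-algebras by explicit spectra under two hypotheses: the category of algebras is $T$-closed, and the extensions are $k$-linearly split. We remove both. In particular, algebraic $E$-theory is represented on every admissible category. We also prove that the $E$-theory of associative algebras embeds fully faithfully in their $KK$-theory, that the two coincide exactly when $k$ is semisimple, and that over a field of characteristic zero Garkusha's spectra do not depend on the $T$-closed category.
\end{abstract}
\maketitle

\section{Introduction}

The bivariant $K$-theory of $C^*$-algebras comes in two forms. Kasparov's $KK$-theory \cite{Kas} has long exact sequences for extensions with a completely positive section, while Higson's $E$-theory \cite{Hig} has them for all extensions. Cuntz \cite{Cu} showed how to build theories of this kind from tensor algebras and homotopy classes of homomorphisms. Corti\~nas and Thom \cite{CT} carried his construction over to algebras without a topology.

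A general algebraic framework is due to Garkusha \cite{Gar1}. Its input is an admissible category $\Re$ of $k$-algebras and a class $\ff F$ of surjections, called fibrations. Its output is a triangulated category $D(\Re,\ff F)=D_{unst}(\Re,\ff F)$, the target of the universal homotopy invariant $\ff F$-excisive homology theory, together with two matrix invariant versions $D_{mor}(\Re,\ff F)$ and $D_{st}(\Re,\ff F)$. The class $\ff F_{\spl}$ of $k$-linearly split surjections gives algebraic $KK$-theory, and the class $\ff F_{\surj}$ of all surjections gives algebraic $E$-theory.

These categories are defined by inverting arrows, which says little about their morphisms. The main theorem of \cite{G} computes the morphisms as homotopy groups of spectra that are built from algebra homomorphisms and are excisive in each variable. It has two hypotheses. First, $\ff F=\ff F_{\spl}$, which leaves out $E$-theory. Second, $\Re$ is $T$-closed, that is, it has a free object $TA$ on the underlying module of each $A\in\Re$. This leaves out, for instance, the category of PI-algebras over a field. The sequel \cite{G2} and the simplifications of Rodr\'iguez Cirone \cite{RC1,RC2} keep both hypotheses. For the category of all algebras, Corti\~nas and Thom define the stable groups for $\ff F_{\surj}$ as well, by means of free algebras on sets. Ellis and Rodr\'iguez Cirone \cite{ER} lift stable $KK$-theory to a stable $\infty$-category. A localization argument like theirs produces mapping spectra in great generality, but gives no formula for them.

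We remove both hypotheses from the main theorem of \cite{G}. Let $\Re$ be any admissible category and let $\ff F$ be any class of fibrations in the sense of \S\ref{fibr}, for example $\ff F_{\spl}$ or $\ff F_{\surj}$. We show that a universal extension $JA\to TA\to A$ always exists in the category of pro-algebras. The simplicial sets
$$\Hom(A,B^\Delta),\quad \Hom(JA,B^\Delta),\quad \Hom(J^2A,B^\Delta),\quad\dots$$
then form a spectrum $\bb K^{unst}_{\ff F}(A,B)$, with no need for subdivision. Passing to matrices over $B$ gives spectra $\bb K^{mor}_{\ff F}(A,B)$ and $\bb K^{st}_{\ff F}(A,B)$. Whenever these occur, $\Re$ and $\ff F$ are understood to be closed under the matrices in question.

\begin{thmm}[Excision]
Let $\star\in\{unst,mor,st\}$. The functor $\bb K^\star_{\ff F}$ is homotopy invariant in each variable. For every $\ff F$-extension $F\to B\to C$ and every $A\in\Re$, the sequences
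$$\bb K^\star_{\ff F}(A,F)\to\bb K^\star_{\ff F}(A,B)\to\bb K^\star_{\ff F}(A,C),\qquad
\bb K^\star_{\ff F}(C,A)\to\bb K^\star_{\ff F}(B,A)\to\bb K^\star_{\ff F}(F,A)$$
are fibre sequences of spectra.
\end{thmm}

\begin{thmm}[Comparison]
For $A,B\in\Re$ and $n\in\bb Z$ there are natural isomorphisms
$$\pi_n\bb K^\star_{\ff F}(A,B)\cong D_\star(\Re,\ff F)(A,\Omega^nB).$$
For $\ff F=\ff F_{\surj}$ these groups are small, however large $\Re$ may be.
\end{thmm}

We abbreviate $\bb K^\star_{\ff F_{\spl}}$ and $\bb K^\star_{\ff F_{\surj}}$ to $\bb K^\star_{\spl}$ and $\bb K^\star_{\surj}$. For $T$-closed $\Re$ the former is equivalent to the spectrum of \cite{G}.

One can now ask how the theory depends on $\ff F$. Corti\~nas and Thom note in \cite[\S6]{CT} that the groups they were able to compute do not depend on it. The next result describes the relation between the two main classes.

\begin{thmm}[Embedding]
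$(1)$ Let $\Re=\Alg_k$. There is a functor $A\mapsto QA$, with values in algebras that are free as $k$-modules, and a natural equivalence
$$\bb K^\star_{\surj}(A,B)\simeq\Omega\bb K^\star_{\spl}(QA,B).$$
The canonical functor $D_\star(\Alg_k,\ff F_{\spl})\to D_\star(\Alg_k,\ff F_{\surj})$ has a fully faithful left adjoint.

$(2)$ Let $\Re$ be an admissible category containing $k$. The functor $D_\star(\Re,\ff F_{\spl})\to D_\star(\Re,\ff F_{\surj})$ is an equivalence if and only if $k$ is semisimple.
\end{thmm}

We turn to the dependence on $\Re$. In \cite[\S8]{G} the inclusion of a $T$-closed subcategory is shown to induce a fully faithful functor. That argument applies when the two categories have the same functor $T$. This already fails for commutative algebras, where $T$ is the symmetric algebra and not the tensor algebra.

\begin{thmm}[Independence]
The functor $D(\Re,\ff F_{\surj})\to D(\Alg_k,\ff F_{\surj})$ is fully faithful in each of the following cases:
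\begin{enumerate}
\item $k$ is arbitrary and $\Re=\CAlg_k$;
\item $k$ is a field of characteristic zero and $\Re$ is any $T$-closed admissible category.
\end{enumerate}
For $k=\bb Z$ there is an admissible category for which it is not full.
\end{thmm}

Finally, the isomorphism $\pi_*\bb K^{st}_{\spl}(k,B)\cong KH_*(B)$ of \cite{CT,G} extends to homotopy $K$-theory with supports, provided one uses $E$-theory.

\begin{thmm}
For $f\in k$ and $B\in\Alg_k$ there is a natural fibre sequence
$$\bb K^{st}_{\surj}(k/fk,B)\to KH(B)\to KH(B[1/f]).$$
\end{thmm}

For example, over $\bb Z$ one has $\pi_*\bb K^{st}_{\surj}(\bb F_p,\bb Z)\cong K_*(\bb F_p)$, whereas $\bb K^{st}_{\spl}(\bb F_p,\bb Z)=0$.

In what follows $k$ is a commutative unital ring. Algebras are associative and need not have a unit. They form the category $\Alg_k$, and the commutative ones form $\CAlg_k$.

\subsubsection*{Organization of the paper} Section~\ref{prel} contains the definitions. Universal extensions are constructed in Section~\ref{exten}. The unstable Excision and Comparison Theorems are proved in Sections~\ref{excision} and~\ref{comparison}, and matrices are added in Section~\ref{matrices}. Section~\ref{etheory} treats the smallness of $E$-theory and the Embedding Theorem. The last two theorems are proved in Sections~\ref{change} and~\ref{supports}.

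\section{Preliminaries}\label{prel}

\subsection{Algebraic homotopy}
A nonempty full subcategory $\Re\subset\Alg_k$ is \emph{admissible} if it is closed under ideals, quotients, fibre products and $A\mapsto A[x]$. It then has finite limits. Write $\partial^0,\partial^1:A[x]\to A$ for evaluation at $0$ and $1$. An \emph{elementary homotopy} from $f_0$ to $f_1$ is a homomorphism $h:A\to B[x]$ with $\partial^ih=f_i$. Homotopy is the equivalence relation generated by elementary homotopies.

Put $EA=xA[x]$ and $\Omega A=\ker(\partial^1:EA\to A)$. The inclusion $A\to A[x]$ is a homotopy equivalence. The algebra $EA$ is contractible, and so is every algebra with zero multiplication. We use the simplicial algebra $B^\Delta$ given by
$$B^{\Delta^n}=B\otimes_k k[t_0,\dots,t_n]/(1-\textstyle\sum t_i).$$

We also need Andrunakievich's lemma. Let $F$ be an ideal of $B$, let $K$ be an ideal of $F$, and let $K'$ be the ideal of $B$ generated by $K$. Then
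\begin{equation}\label{andr}
(K')^3\subset FK'F\subset FKF\subset K.
\end{equation}

\subsection{Fibrations}\label{fibr}
\begin{defs}
A \emph{class of fibrations} on $\Re$ is a class $\ff F$ of surjections such that:
\begin{enumerate}
\item[(F1)] $\ff F$ contains the isomorphisms and the maps $A\to0$, and is closed under composition;
\item[(F2)] $\ff F$ is closed under base change;
\item[(F3)] if $p:B\to C$ is in $\ff F$, then so is $B[x]\to(B\times B)\times_{C\times C}C[x]$.
\end{enumerate}
An \emph{extension} is a sequence $F\to B\xrightarrow{p}C$ with $p\in\ff F$ and $F=\ker p$.
\end{defs}

Axiom (F3) is somewhat more than is required in \cite{Gar1}. As a map of modules, the homomorphism in (F3) is $1_B\oplus1_B\oplus\Omega p$. Hence $\ff F_{\spl}$ and $\ff F_{\surj}$ are classes of fibrations on every admissible category.

If $p:B\to C$ is a fibration, then so are
\begin{equation}\label{three}
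EB\to B,\qquad p[x]:B[x]\to C[x],\qquad B[x]\times_{C[x]}C\to B\times_CB.
\end{equation}
The first is a base change of the map in (F3) for $B\to0$. The second is the map in (F3) followed by a base change of $p\times p$. The third is obtained from the map in (F3) by base change along $C\to C[x]$.

\subsection{Pro-algebras and homotopy functors}
The Hom-sets of $D(\Re,\ff F)$ are allowed to be large in \cite{G}. Accordingly, we work in a universe in which $\Re$ is small, and return to questions of size in \S\ref{size}.

A \emph{pro-algebra} is an object of $\Pro\Re$. A functor $\Re\to\Pro\Re$ is extended to $\Pro\Re$ so as to preserve cofiltered limits. A contravariant functor $Y$ from $\Re$ to simplicial sets or spectra is extended by $Y(\lim A_\lambda)=\colim Y(A_\lambda)$.

We use the language of $\infty$-categories \cite{HTT}. We write $\Sp$ for the $\infty$-category of spectra and $\map$ for mapping spectra. A \emph{homotopy functor} is a functor $Y:\Re^{\op}\to\Sp$ such that $Y(0)\simeq0$ and $Y(A[x])\to Y(A)$ is always an equivalence. The second condition holds if and only if elementary homotopic homomorphisms induce the same map on $\pi_*Y$.

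For a morphism $F\to B$ of pro-algebras put
$$Y(B,F)=\fib(Y(B)\to Y(F)).$$
We identify $Y(C,0)$ with $Y(C)$. A homotopy functor is \emph{excisive} if $p^*:Y(C)\to Y(B,F)$ is an equivalence for every extension $F\to B\xrightarrow{p}C$. The excisive functors and the homotopy functors form full subcategories
$$\cc E\subset\cc H\subset\Fun(\Re^{\op},\Sp),$$
both closed under limits and colimits.

A covariant functor from $\Re$ to a stable $\infty$-category is a \emph{homology theory} if it preserves $0$, inverts the maps $A\to A[x]$, and takes extensions to fibre sequences. Weibel's $KH$ \cite{W} is a homology theory for $\ff F_{\surj}$. It is matrix invariant, commutes with filtered colimits, and agrees with $K$-theory on regular noetherian rings.

\section{Extensions and classifying maps}\label{exten}

\begin{defs}
A \emph{resolution} for $(\Re,\ff F)$ is a functor $T:\Re\to\Pro\Re$ with a natural map $\pi:TA\to EA$ such that, for $\eta_A=\partial^1\pi:TA\to A$, the following hold:
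\begin{enumerate}
\item[(T1)] every morphism $TA\to C$ lifts along every fibration $B\to C$;
\item[(T2)] $\eta_A$ is a cofiltered limit, over $A$, of fibrations $A_\lambda\to A$.
\end{enumerate}
We put $JA=\ker\eta_A$ and write $\rho:JA\to\Omega A$ for the restriction of $\pi$. In the notation of (T2), $JA=\lim F_\lambda$, where $F_\lambda=\ker(A_\lambda\to A)$.
\end{defs}

\begin{prop}\label{resol}
Every pair $(\Re,\ff F)$ has a resolution.
\end{prop}

\begin{proof}
A pro-algebra $P$ over $A$ is the limit of the cofiltered category of factorizations $P\to G\to A$ with $G\in\Re$. Hence it is a cofiltered limit of fibrations over $A$ if and only if
\begin{itemize}
\item[$(*)$] every such factorization can be refined to $P\to G'\to G\to A$ with $G'\to A$ a fibration.
\end{itemize}

For the two main classes there is a canonical choice. The functor $B\mapsto\Hom_k(A,B)$ of $k$-linear maps preserves finite limits, so it is represented by a pro-algebra $TA$. Let $\pi$ correspond to $a\mapsto ax$. For $\ff F_{\spl}$, condition (T1) is clear. A morphism $TA\to G$ over $A$ is a linear section of $G\to A$, so $(*)$ holds with $G'=G$. For $\ff F_{\surj}$ use maps of sets in place of linear maps.

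In general we use the dual of Quillen's small object argument. For a pro-algebra $P$, let $P'$ be the fibre product over $P$ of the pro-algebras $P\times_CB$, indexed by all diagrams $P\to C\leftarrow B$ in which $B\to C$ is a fibration. This is functorial in $P$. Put
$$TA=\lim(\cdots\to(EA)''\to(EA)'\to EA).$$
A morphism $TA\to C$ factors through some stage and lifts at the next one, which gives (T1). Property $(*)$ holds for $EA$ and is preserved by cofiltered limits. It also passes from $P$ to $P\times_CB$. Indeed, we may write $P=\lim A_\lambda$ with each $A_\lambda\to A$ a fibration and with $P\to C$ defined compatibly on all $A_\lambda$, and then $P\times_CB=\lim A_\lambda\times_CB$. Since $P'$ is a cofiltered limit of finite iterations of this operation, (T2) follows.
\end{proof}

We fix a resolution, and take the canonical one for $\ff F_{\spl}$ and $\ff F_{\surj}$. If $\Re$ is $T$-closed and $\ff F=\ff F_{\spl}$, then $T$ and $J$ are the functors of \cite{G}.

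For an extension $F\to B\to C$, a lift $TC\to B$ of $\eta_C$ restricts to a \emph{classifying map} $JC\to F$. The next lemma shows in particular that it is unique up to homotopy.

\begin{lem}\label{class}
Let $F\to B\xrightarrow{p}C$ be an extension and let $f_0,f_1:TA\to B$ satisfy $pf_0=pf_1$. There is an elementary homotopy $h:TA\to B[x]$ from $f_0$ to $f_1$ such that $p[x]h$ is constant. If $pf_0$ vanishes on $P\to TA$, then $h$ restricts to a homotopy $P\to F[x]$.
\end{lem}

\begin{proof}
Lift $(f_0,f_1)$ along the third fibration in \eqref{three}.
\end{proof}

\begin{lem}\label{YJ}
If $Y$ is a homotopy functor, then $Y(TA)\simeq0$, and $Y\circ J$ is a homotopy functor.
\end{lem}

\begin{proof}
Each projection $q:TA\to A_\lambda$ lifts to the contractible algebra $EA_\lambda$, so it induces zero on $\pi_*Y$. Thus $Y(TA)\simeq0$. As $J0=T0$, we also get $Y(J0)\simeq0$.

It remains to show that, for each $\lambda$, the two maps $q\circ J\partial^i:J(A[x])\to F_\lambda$, $i=0,1$, are homotopic. Lift $\eta_{A[x]}$ to $g:T(A[x])\to A_\lambda[x]$, using \eqref{three}. The maps $q\circ T\partial^i$ and $\partial^ig$ have the same composite to $A$. By Lemma~\ref{class} their restrictions $J(A[x])\to F_\lambda$ are homotopic. Finally, $g$ restricts to a homotopy $J(A[x])\to F_\lambda[x]$ between the restrictions of $\partial^0g$ and $\partial^1g$.
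\end{proof}

\section{The Excision Theorems}\label{excision}

\subsection{Excisive approximation}
For $Y\in\cc H$ define
$$\Theta Y(A)=Y(TA,JA),\qquad\theta_Y=\eta^*:Y\to\Theta Y.$$
By Lemma~\ref{YJ} we have $\Theta Y\simeq\Omega Y\circ J$. So $\Theta$ is an endofunctor of $\cc H$, and it preserves colimits. It plays the role of Goodwillie's functor $T_1$ \cite{Goo}, and the following lemma is modelled on his factorization lemma (see also \cite{Rez}).

\begin{lem}\label{key}
Let $Y\in\cc H$, let $F\to B\xrightarrow{p}C$ be an extension, and let $s:TC\to B$ be a lift of $\eta_C$. In the sequence
$$Y(C)\xrightarrow{p^*}Y(B,F)\xrightarrow{s^*}\Theta Y(C)\xrightarrow{p^*}\Theta Y(B,F),$$
each composite of two consecutive arrows is homotopic to the map induced by $\theta_Y$.
\end{lem}

\begin{proof}
For the first composite this is the equation $ps=\eta_C$.

For a commutative square $S$ of pro-algebras, let $Y(S)$ be the total fibre of the square obtained by applying $Y$. Consider the following squares, whose arrows point to the right and downwards:
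$$S=\begin{pmatrix}JF&TF\\JB&TB\end{pmatrix},\quad
S'=\begin{pmatrix}J0&T0\\JC&TC\end{pmatrix},\quad
S''=\begin{pmatrix}0&F\\0&B\end{pmatrix},\quad
R=\begin{pmatrix}F&F\\F&B\end{pmatrix}.$$
Then $Y(S)=\Theta Y(B,F)$, $Y(S')\simeq\Theta Y(C)$ and $Y(S'')\simeq Y(B,F)$. The spectrum $Y(R)$ is the fibre of $Y(B)\to Y(F)\times_{Y(F)}Y(F)$, so the diagonal gives an equivalence $Y(B,F)\to Y(R)$. Restriction to the bottom row and restriction to the right column are both inverse to it. Under these identifications, $p^*s^*$ and $\theta_Y$ are induced respectively by
$$S\xrightarrow{Tp}S'\xrightarrow{s}R\qquad\text{and}\qquad S\xrightarrow{\eta}S''\subset R.$$

On the bottom right corners these are $s\circ Tp$ and $\eta_B$, and both have the composite $p\eta_B$ with $p$. This composite vanishes on $JF$, $TF$ and $JB$. So Lemma~\ref{class} gives a map of squares $S\to R[x]$ joining the two maps $S\to R$. The evaluations $R[x]\to R$ have a common section, which $Y$ takes to an equivalence. They therefore induce homotopic maps on total fibres.
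\end{proof}

\begin{cor}\label{crit}
Let $Y\in\cc H$.
\begin{enumerate}
\item $Y$ is excisive if and only if $\theta_Y$ is an equivalence.
\item The maps $\Theta^a(\theta_{\Theta^bY}):\Theta^nY\to\Theta^{n+1}Y$ with $a+b=n$ all induce the same map on homotopy groups.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The map $\theta_Y$ at $A$ is the colimit of the maps $Y(A)\to Y(A_\lambda,F_\lambda)$, so it is an equivalence if $Y$ is excisive. Conversely, if $\theta_Y$ is an equivalence, then the map $s^*$ of Lemma~\ref{key} has a left and a right inverse. Hence it is an equivalence, and so is $p^*$.

(2) An element of $\pi_i\Theta Y(A)$ has the form $s^*y$, where $s:TA\to A_\lambda$ is a projection and $y\in\pi_iY(A_\lambda,F_\lambda)$. Let $p:A_\lambda\to A$ be the fibration. Naturality of $s^*$, Lemma~\ref{key} for $Y$, and Lemma~\ref{key} for $\Theta Y$ give in turn
$$\Theta(\theta_Y)(s^*y)=s^*(\theta_Yy)=s^*p^*(s^*y)=\theta_{\Theta Y}(s^*y).$$
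This proves the case $n=1$. We have $\pi_i\Theta Z(A)=\colim\pi_{i+1}Z(F_\lambda)$, naturally in $Z$. So if two maps agree on homotopy groups, their images under $\Theta$ agree as well. The general case follows by applying $\Theta^a$ to the case $n=1$ for the functors $\Theta^bY$.
\end{proof}

Put
$$\Theta^\infty Y=\colim\bigl(Y\xrightarrow{\theta_Y}\Theta Y\xrightarrow{\Theta\theta_Y}\Theta^2Y\xrightarrow{\Theta^2\theta_Y}\cdots\bigr),$$
and let $\iota_Y:Y\to\Theta^\infty Y$ be the canonical map.

\begin{thm}\label{local}
The functor $\Theta^\infty$ is left adjoint to the inclusion $\cc E\subset\cc H$, with unit $\iota$.
\end{thm}

\begin{proof}
The map $\theta_{\Theta^\infty Y}$ is the colimit of the maps $\theta_{\Theta^nY}$. By Corollary~\ref{crit}(2), these induce on homotopy groups the transition maps of the sequence $\pi_*\Theta^nY$. So $\theta_{\Theta^\infty Y}$ is an equivalence, and $\Theta^\infty Y$ is excisive. If $Y$ is excisive, then $\iota_Y$ is an equivalence by Corollary~\ref{crit}(1).

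In the same way, $\Theta^\infty(\Theta^m\theta_Y)$ is the colimit over $n$ of the maps $\Theta^{n+m}\theta_Y$. On homotopy groups it is again the shift of a direct system, so it is an equivalence. Passing to the colimit over $m$ shows that $\Theta^\infty(\iota_Y)$ is an equivalence. Thus both $\iota_{\Theta^\infty Y}$ and $\Theta^\infty(\iota_Y)$ are equivalences, which is the criterion \cite[5.2.7.4]{HTT} for a localization.
\end{proof}

\subsection{The spectrum $\bb K^{unst}_{\ff F}(A,B)$}
Let $t\in k^{\Delta^1}$ be a coordinate with values $0$ and $1$ at the two vertices. For a pro-algebra $P$, an $m$-simplex $\alpha$ of $\Delta^1$ and a morphism $f:P\to B^{\Delta^m}$, define $\sigma(\alpha,f)$ as the composite
\begin{equation}\label{sigma}
JP\xrightarrow{\rho}P[x]\xrightarrow{f[x]}B^{\Delta^m}[x]\xrightarrow{x\mapsto\alpha^*t}B^{\Delta^m}.
\end{equation}
It is zero if $f=0$ or if $\alpha$ is constant. So we obtain a map of pointed simplicial sets
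$$\sigma:S^1\wedge\Hom(P,B^\Delta)\to\Hom(JP,B^\Delta).$$

\begin{defs}
The spectrum $\bb K(A,B)=\bb K^{unst}_{\ff F}(A,B)$ has spaces $\Hom(J^nA,B^\Delta)$, $n\geq0$, and structure maps $\sigma$.
\end{defs}

Suppose $\Re$ is $T$-closed and $\ff F=\ff F_{\spl}$. Applying $Ex^\infty$ levelwise gives the spectrum $\cc R(A)(B)$ of \cite[\S6.6]{G}, which is shown there to be stably equivalent to Garkusha's $\bb K^{unst}(A,B)$.

Write $H=\Hom(-,B^\Delta)$ and $Y_B=\Sigma^\infty H$. The substitution $x\mapsto\alpha^*t$ turns elementary homotopies into simplicial ones, so $Y_B$ is a homotopy functor.

\begin{prop}\label{yoneda}
There is a natural equivalence $\bb K(-,B)\simeq\Theta^\infty Y_B$. For $Z\in\cc E$, evaluation at $1_B$ is an equivalence
$$\map(\bb K(-,B),Z)\simeq Z(B).$$
\end{prop}

\begin{proof}
Point $\Delta^1$ at the vertex $t=0$. Formula \eqref{sigma}, with $\pi$ in place of $\rho$, defines the middle arrow of a commutative diagram
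$$\begin{array}{ccccc}
H(P)&\longrightarrow&\Delta^1\wedge H(P)&\longrightarrow&S^1\wedge H(P)\\[2pt]
\big\|&&\big\downarrow&&\big\downarrow{\scriptstyle\sigma}\\[2pt]
H(P)&\xrightarrow{\ \eta^*\ }&H(TP)&\longrightarrow&H(JP).
\end{array}$$
After applying $\Sigma^\infty$, the top row is a fibre sequence and both middle terms vanish. Hence $\theta:Y_B\to\Omega Y_B\circ J$ is adjoint to $\Sigma^\infty\sigma$. A spectrum with spaces $X_n$ is equivalent to $\colim\Omega^n\Sigma^\infty X_n$, so the first assertion follows.

The functor $Y_B$ is the geometric realization of $[n]\mapsto\Sigma^\infty\Hom(-,B^{\Delta^n})$. Since $Z(0)\simeq0$, Theorem~\ref{local} and the Yoneda lemma give
$$\map(\bb K(-,B),Z)\simeq\map(Y_B,Z)\simeq\lim_{[n]\in\Delta}Z(B^{\Delta^n})\simeq Z(B).$$
The last equivalence is homotopy invariance of $Z$.
\end{proof}

In particular, $\bb K(A,B)$ does not depend on the resolution, up to equivalence. Define $j:\Re\to\cc E$ by $jB=\bb K(-,B)$. Then $\map(jA,jB)\simeq\bb K(A,B)$.

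\begin{thm}[Excision]\label{exc}
The functor $\bb K(-,-)$ is homotopy invariant and excisive in each variable, and $j$ is a homology theory.
\end{thm}

\begin{proof}
For the first variable this is the fact that $\Theta^\infty Y_B\in\cc E$. Let $F\to B\to C$ be an extension. By Proposition~\ref{yoneda}, mapping $jF\to jB\to jC$ into any $Z\in\cc E$ gives a fibre sequence. So it is a cofibre sequence in $\cc E$. In the same way, $j0\simeq0$ and $jB\to j(B[x])$ is an equivalence. Colimits in $\cc E$ are computed objectwise, which gives the assertion for the second variable.
\end{proof}

\section{The Comparison Theorem}\label{comparison}

Let $\cc D=\cc D(\Re,\ff F)$ be the smallest stable full subcategory of $\cc E$ containing all $jB$.

\begin{prop}\label{univ}
For every stable $\infty$-category $\cc C$, composition with $j$ is an equivalence from the $\infty$-category of exact functors $\cc D\to\cc C$ to that of homology theories $\Re\to\cc C$.
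\end{prop}

\begin{proof}
By Proposition~\ref{yoneda} the objects $jB$ are compact generators of $\cc E$, so $\cc E\simeq\Ind\cc D$. The $\infty$-category $\Fun(\Re^{\op},\Sp)$ is the free presentable stable $\infty$-category on $\Re$, and $\cc E$ is its localization that enforces the axioms of a homology theory. This proves the claim for presentable $\cc C$. For general $\cc C$ we may assume that $\cc C$ is small and apply this to $\Ind\cc C$. An exact functor $\cc D\to\Ind\cc C$ lands in $\cc C$ if and only if it takes every $jB$ there.
\end{proof}

We recall the definition of $D(\Re,\ff F)$ from \cite[\S8]{G}. Consider the homotopy invariant functors from $\Re$ to triangulated categories that take extensions to triangles, with natural connecting maps. Let $\ff W_\triangle$ be the class of homomorphisms inverted by all of them. Then $D^-(\Re,\ff F)=\Re[\ff W_\triangle^{-1}]$, and $D(\Re,\ff F)$ is obtained from it by formally inverting the endofunctor $A\mapsto\Omega A$.

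\begin{thm}[Comparison]\label{comp}
The homotopy category of $\cc D(\Re,\ff F)$ is equivalent to $D(\Re,\ff F)$, compatibly with the functors from $\Re$. Hence $\pi_n\bb K(A,B)\cong D(\Re,\ff F)(A,\Omega^nB)$ for all $n\in\bb Z$.
\end{thm}

\begin{proof}
As in \cite{ER}, we pass to the $\infty$-categorical localization. The triple $(\Re,\ff F,\ff W_\triangle)$ is a category of fibrant objects. Indeed, $B[x]$ is a path object for $B$, and a fibration with kernel $F$ lies in $\ff W_\triangle$ if and only if $F\to0$ does, a condition that is stable under base change.

Let $\cc D^-$ be the $\infty$-categorical localization of $\Re$ at $\ff W_\triangle$. It is pointed, and its homotopy category is $D^-(\Re,\ff F)$. By \cite[\S7.5]{Cis}, $\cc D^-$ has finite limits, and left exact functors out of $\cc D^-$ are the same as functors out of $\Re$ that invert $\ff W_\triangle$ and preserve the final object and pullbacks along fibrations. The extension $\Omega A\to EA\to A$ shows that the loop functor of $\cc D^-$ is induced by $A\mapsto\Omega A$. Thus
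$$\cc D'=\colim(\cc D^-\xrightarrow{\Omega}\cc D^-\xrightarrow{\Omega}\cdots)$$
has homotopy category $D(\Re,\ff F)$. By the dual of \cite[C.1.1.7]{SAG}, $\cc D'$ is stable, and exact functors from $\cc D'$ to a stable $\infty$-category $\cc C$ are the same as left exact functors $\cc D^-\to\cc C$.

The corresponding functors $\Re\to\cc C$ are clearly homology theories. Conversely, a homology theory inverts $\ff W_\triangle$, because the homotopy category of $\cc C$ is triangulated. It preserves pullbacks along fibrations, because the two parallel fibrations in such a square have the same kernel. So $\cc D'$ has the universal property of Proposition~\ref{univ}, and $\cc D'\simeq\cc D$.
\end{proof}

It follows that every object of $\cc D$ is a shift of some $jB$. By \cite[3.10]{RC1} we have $\pi_n\Hom(A,B^\Delta)\cong[A,B^{\ff S_n}]$, the set of homotopy classes of maps to the ind-algebra of polynomial functions on the subdivided $n$-cube that vanish on its boundary. So we also obtain the formula of \cite[Comparison Theorem A]{G} for every pair $(\Re,\ff F)$:
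$$D(\Re,\ff F)(A,B)\cong\colim_n[J^nA,B^{\ff S_n}].$$

\section{Morita stable and stable theories}\label{matrices}

Let $\star\in\{mor,st\}$. Call a set \emph{allowed} if it is finite and nonempty, for $\star=mor$, or countably infinite, for $\star=st$. Let $M_SA$ be the algebra of finitely supported $S\times S$ matrices over $A$. We assume that $\Re$ and $\ff F$ are closed under $M_S$ for all allowed $S$. A functor is \emph{$\star$-invariant} if it inverts the corner embeddings $i_A:A\to M_SA$. Put $U_n=\{1,\dots,n\}$ for $\star=mor$ and $U_n=\bb N^n$ for $\star=st$.

\begin{defs}
$\bb K^\star_{\ff F}(A,B)=\colim_n\bb K(A,M_{U_n}B)$.
\end{defs}

\begin{lem}
The functor $\bb K^\star_{\ff F}(-,B)$ is $\star$-invariant.
\end{lem}

\begin{proof}
Two injections $U\to U'$ with disjoint images induce homotopic maps $M_UB\to M_{U'}B$. To see this, conjugate by a matrix in $SL_2(\bb Z[x])$ that joins $1$ to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Hence any two injections induce homotopic maps once $U'$ is enlarged by a disjoint copy of $U$. It follows that a morphism $jA\to\Omega^njM_UB$, with $U$ allowed, has a well-defined class in $\pi_n\bb K^\star_{\ff F}(A,B)$, unchanged by enlarging $U$.

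By Proposition~\ref{univ}, $M_S$ and $i$ extend to an exact endofunctor of $\cc D$ and a natural transformation. For $\alpha:jA\to\Omega^njM_UB$ we have $M_S\alpha\circ i_A=i\circ\alpha$. So $i_A^*$ is surjective on homotopy groups.

Now let $\beta:jM_SA\to\Omega^njM_UB$ represent a class in the kernel of $i_A^*$. After enlarging $U$ we have $\beta i_A=0$. Put $S'=S\sqcup S$. The corner embedding $M_SA\to M_{S'}M_SA$ and the composite of $M_SA\subset M_{S'}A$ with $M_{S'}i_A$ are induced by two injections $S\to S\times S\subset S'\times S$, so they are homotopic. Composing them with $M_{S'}\beta$ gives $i\circ\beta$ and $0$ respectively. Hence the class of $\beta$ is zero.
\end{proof}

Let $\cc E^\star\subset\cc E$ consist of the $\star$-invariant functors. For $Z\in\cc E^\star$, Proposition~\ref{yoneda} gives
$$\map(\bb K^\star_{\ff F}(-,B),Z)\simeq\lim_nZ(M_{U_n}B)\simeq Z(B).$$
Let $\cc D_\star\subset\cc E^\star$ be the stable subcategory generated by the objects $\bb K^\star_{\ff F}(-,B)$. The proof of Proposition~\ref{univ} shows that it is the target of the universal $\star$-invariant homology theory. Its mapping spectra are the $\bb K^\star_{\ff F}(A,B)$. Up to equivalence every morphism between shifts of the generators comes from $\cc D$, so every object of $\cc D_\star$ is a shift of an algebra.

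\begin{thm}
The functor $\bb K^\star_{\ff F}$ is homotopy invariant and excisive in each variable, and $\pi_n\bb K^\star_{\ff F}(A,B)\cong D_\star(\Re,\ff F)(A,\Omega^nB)$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{exc} by passing to the colimit. By definition \cite[\S9]{G}, $D_\star(\Re,\ff F)$ is obtained by inverting $\Omega$ on the category with morphism sets $\colim_mD^-(\Re,\ff F)(A,M_{U_m}B)$. Interchanging the two colimits gives
$$D_\star(\Re,\ff F)(A,\Omega^nB)=\colim_mD(\Re,\ff F)(A,\Omega^nM_{U_m}B).$$
Now apply Theorem~\ref{comp}.
\end{proof}

We thus identify $D_\star(\Re,\ff F)$ with the homotopy category of $\cc D_\star$.

\section{Algebraic $E$-theory}\label{etheory}

A nilpotent algebra has a finite filtration by ideals whose subquotients have zero multiplication. So every homology theory for $\ff F_{\surj}$ kills nilpotent algebras. It therefore inverts surjections with nilpotent kernel, and inclusions of ideals with nilpotent quotient. We use this without further comment.

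\subsection{Small Hom-sets}\label{size}
In this subsection ``small'' and ``set'' refer to the universe in which the individual algebras live.

\begin{thm}
For every admissible category $\Re$, the groups $\pi_*\bb K^\star_{\surj}(A,B)$ are small.
\end{thm}

\begin{proof}
It suffices to treat $\star=unst$. We first prove the following claim.

\emph{For each $B\in\Re$ there is a set $\Lambda(B)$ of morphisms $\beta:jC'\to\Sigma jB$ with the following property. For every extension $F\to G\to C$, with connecting morphism $\partial:jC\to\Sigma jF$, and every homomorphism $\phi:F\to B$, we have $\Sigma j\phi\circ\partial=\beta\circ j\psi$ for some $\beta\in\Lambda(B)$ and some homomorphism $\psi:C\to C'$.}

Let $K=\ker\phi$, let $K'$ be the ideal of $G$ that it generates, and put
$$N=\{g\in G\mid gF+Fg\subset K'\},\qquad N_0=N\cap F.$$
Then $N$ is an ideal of $G$, and $K\subset N_0$. Moreover $N_0^2\subset K'$, so $N_0^6\subset K$ by \eqref{andr}. Hence $j$ inverts $q:F/K\to F/N_0$. Our extension maps to the extension
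$$F/N_0\to G/N\to C',\qquad C'=G/(N+F).$$
Let $\partial'$ be the connecting morphism of the latter, let $\psi:C\to C'$ be the projection, and let $\bar\phi:F/K\to B$ be induced by $\phi$. Then
$$\Sigma j\phi\circ\partial=\Sigma\bigl(j\bar\phi\circ(jq)^{-1}\bigr)\circ\partial'\circ j\psi.$$
The algebra $F/K$ embeds in $B$. An element of $G/N$ is determined by its left and right actions on $F/K'$, which is a quotient of $F/K$. So all algebras in the diagram $B\leftarrow F/K\to F/N_0\to G/N\to C'$ have cardinality bounded in terms of $B$. Up to isomorphism these diagrams form a set, which proves the claim.

Put $Z=\bb K(-,B)$. By Theorem~\ref{local}, the map $\colim\Theta^nY_B\to\colim\Theta^nZ\simeq Z$ is an equivalence. We apply (T2) $n$ times. It shows that every element of $\pi_iZ(A)$ arises from a class $y\in\pi_{i+n}Y_B(F_n)$ by applying the connecting maps of a chain of extensions $F_{m+1}\to G_m\to F_m$, where $0\leq m<n$ and $F_0=A$.

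The class $y$ comes from a finite pointed subcomplex $L$ of $\Hom(F_n,B^\Delta)$. The inclusion of $L$ corresponds to a homomorphism $\phi$ from $F_n$ to the algebra $B_L\in\Re$ of pointed simplicial maps $L\to B^\Delta$. Thus $y=\phi^*u$ with $u\in\pi_{i+n}Y_B(B_L)$. There is only a set of choices for $(L,u)$ up to isomorphism. Applying the claim $n$ times, we write our element as a composite of shifts of the following: the image of $u$; morphisms $\beta_1\in\Lambda(B_L)$, $\beta_2\in\Lambda(C'_1)$, \dots, $\beta_n\in\Lambda(C'_{n-1})$, where $jC'_m$ is the source of $\beta_m$; and a homomorphism $A\to C'_n$. There is only a set of such composites.
\end{proof}

\begin{rem}
The groups $\pi_*\bb K^\star_{\spl}(A,B)$ are small if $\Re$ is essentially small, $T$-closed, or closed under subalgebras, since $TA$ is then indexed by a set. They are also small if $k$ is semisimple, by the theorem. We do not know whether they are small in the remaining cases.
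\end{rem}

\subsection{The Embedding Theorem}
Until part (1) of the Embedding Theorem has been proved, let $\Re=\Alg_k$. Write $T,J$ for the functors attached to $\ff F_{\spl}$ and $T',J'$ for those attached to $\ff F_{\surj}$. Thus $TA$ is the tensor algebra of the module $A$, and $T'A$ is the free algebra on the set $A$.

The natural map $c:T'A\to TA$ is compatible with $\pi$, so it induces a map $\bb K^\star_{\spl}(A,B)\to\bb K^\star_{\surj}(A,B)$. This map preserves the class of the identity. By Proposition~\ref{yoneda} and its analogue in Section~\ref{matrices}, it is therefore the map on mapping spectra given by the canonical functor between the two theories.

\begin{prop}\label{proj}
If $A$ is projective as a $k$-module, then $\bb K^\star_{\spl}(A,B)\to\bb K^\star_{\surj}(A,B)$ is an equivalence for all $B$.
\end{prop}

\begin{proof}
A linear section of $T'A\to A$ gives a homomorphism $d:TA\to T'A$ over $A$. By Lemma~\ref{class}, applied to each of the two resolutions, $cd$ and $dc$ are homotopic to the identities over $A$. So $J'A\to JA$ is a homotopy equivalence. The module $JA$ is a direct summand of $TA$, so it is again projective.

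We show by induction on $n$ that $Y_B$ inverts $(J')^nA\to J^nA$ for all projective $A$. This map factors as
$$(J')^{n-1}J'A\to(J')^{n-1}JA\to J^{n-1}JA.$$
The first arrow is inverted because $Y_B\circ(J')^{n-1}$ is a homotopy functor by Lemma~\ref{YJ}. The second is inverted by induction. Passing to the colimit over $n$, and then over matrices, proves the proposition.
\end{proof}

\begin{proof}[Proof of the Embedding Theorem]
(1) Let $R=k\oplus T'A$ be the unitalization of $T'A$. Let $QA$ be the free left $R$-module on the set $J'A$, and let $\delta:QA\to J'A$ be the canonical $R$-linear surjection. As for a crossed module, define a product on $QA$ by
$$q\cdot q'=\delta(q)q'.$$
Then $\delta(q\cdot q')=\delta(q)\delta(q')$, and both bracketings of $q\cdot q'\cdot q''$ equal $\delta(q)\delta(q')q''$. So $QA$ is an algebra, functorial in $A$ and free as a $k$-module, and $\delta$ is a homomorphism. The kernel of $\delta$ has zero multiplication. Hence $QA\simeq J'A\simeq\Omega A$ in $E$-theory, and Proposition~\ref{proj} gives
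$$\bb K^\star_{\surj}(A,B)\simeq\Omega\bb K^\star_{\surj}(QA,B)\simeq\Omega\bb K^\star_{\spl}(QA,B).$$

Let $U:D_\star(\Alg_k,\ff F_{\spl})\to D_\star(\Alg_k,\ff F_{\surj})$ be the canonical functor. Let $\cc P$ be the full subcategory of its source on the shifts of $k$-projective algebras. By Proposition~\ref{proj}, $U$ is bijective on morphisms whose source lies in $\cc P$. By the previous paragraph, $U|_{\cc P}$ is essentially surjective. So $U|_{\cc P}$ is an equivalence, and its inverse, followed by the inclusion of $\cc P$, is a fully faithful left adjoint of $U$.

(2) Now let $\Re$ be any admissible category containing $k$. If $k$ is semisimple, then $\ff F_{\spl}=\ff F_{\surj}$. Otherwise the socle of $k$ lies in a maximal ideal $\ff m$. Put $\kappa=k/\ff m$, and for $B\in\Re$ let ${}_{\ff m}B$ be the ideal of elements killed by $\ff m$. The ideal ${}_{\ff m}k$ lies in the socle, so ${}_{\ff m}k={}_{\ff m}\ff m$.

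If $\ff mA=0$, then every linear map $A\to B$ lands in ${}_{\ff m}B$. Hence the pro-algebra $TA$ for $\ff F_{\spl}$ is a limit of algebras killed by $\ff m$. By induction so is each $J^n\kappa$, and therefore
\begin{equation}\label{tors}
\bb K^\star_{\spl}(\kappa,B)=\bb K^\star_{\spl}(\kappa,{}_{\ff m}B).
\end{equation}
In particular, $\bb K^\star_{\spl}(\kappa,\ff m)\to\bb K^\star_{\spl}(\kappa,k)$ is an isomorphism. If the two theories were equivalent, excision for $\ff m\to k\to\kappa$ would give $\bb K^\star_{\spl}(\kappa,\kappa)\simeq0$. Then $\kappa$ would be a zero object, contradicting $KH_0(\kappa)=\bb Z$.
\end{proof}

The proof shows that, for $k$ not semisimple, the spectra of \cite{G} themselves fail to be excisive for non-split extensions. So a change of spectrum is needed to remove that hypothesis.

\section{Change of the admissible category}\label{change}

Throughout this section $\ff F=\ff F_{\surj}$. Let $\cc V$ be a variety of algebras closed under $A\mapsto A[x]$. It is an admissible category. Let $V(A)$ be the smallest ideal of $A$ with $A/V(A)\in\cc V$. Consider the condition
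\begin{itemize}
\item[(N)] if $F$ is an ideal of an algebra $B$ and $F\in\cc V$, then $F\cap V(B)$ is nilpotent.
\end{itemize}
For an arbitrary ideal $F$ of $B$ we may divide by the ideal of $B$ generated by $V(F)$. By \eqref{andr}, condition (N) therefore implies
\begin{itemize}
\item[(N$'$)] if $F$ is an ideal of $B$, then some power of $F\cap V(B)$ lies in $V(F)$.
\end{itemize}

\begin{lem}\label{refl}
If $\cc V$ satisfies {\rm(N)}, then $\cc D(\cc V,\ff F_{\surj})\to\cc D(\Alg_k,\ff F_{\surj})$ is fully faithful.
\end{lem}

\begin{proof}
The functor $LA=A/V(A)$ is left adjoint to the inclusion $\cc V\subset\Alg_k$. A homotopy $A\to B[x]$ induces a homotopy $LA\to(LB)[x]$, so $L$ preserves homotopy equivalences. For an extension $F\to B\to C$, the map $LF\to\ker(LB\to LC)$ is surjective, and its kernel $(F\cap V(B))/V(F)$ is nilpotent by (N$'$). So $jL:\Alg_k\to\cc D(\cc V,\ff F_{\surj})$ is a homology theory. By Proposition~\ref{univ}, the two functors, the unit and the counit all extend to the categories $\cc D$, and the triangle identities persist. The counit remains invertible, so the right adjoint is fully faithful.
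\end{proof}

We need two theorems on varieties over a field of characteristic zero. By Kemer's theorem \cite{Kem}, every variety is defined by finitely many multilinear identities, and so varieties satisfy the descending chain condition. A nonzero variety with $T$-ideal $V$ is \emph{verbally prime} if there are no $T$-ideals $V_1,V_2\supsetneq V$ with $V_1V_2\subset V$. Every verbally prime variety other than $\Alg_k$ has a \emph{central polynomial}, that is, a polynomial $c\notin V$ without constant term such that $[c,y]\in V$ for a new variable $y$ (see \cite{Bel}).

\begin{lem}\label{nil}
Condition {\rm(N)} holds for $\CAlg_k$ over any $k$, and for every variety over a field of characteristic zero.
\end{lem}

\begin{proof}
In both cases $\cc V$ is defined by multilinear identities of degree at most some $d$. Let $F\in\cc V$ be an ideal of $B$, put $N=F\cap V(B)$, and let $I$ be the ideal of $F$ generated by the centre of $F$.

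If $z,z'$ are central in $F$, then $zz'$ is central in $B$. Indeed, for $b\in B$,
$$bzz'=z'(bz)=(z'b)z=zz'b.$$
Let $u_1,\dots,u_r$ be products of this form and let $g$ be a multilinear identity of $\cc V$ of degree $r$. Then
$$u_1\cdots u_r\,g(b_1,\dots,b_r)=g(u_1b_1,\dots,u_rb_r)=0$$
for all $b_i\in B$. Hence $I^{2d}V(B)=0$. So it suffices to show that some power of $N$ lies in $I$. For $\CAlg_k$ this is clear, since $I=F$.

In characteristic zero we may assume, by the descending chain condition, that all proper subvarieties of $\cc V$ satisfy (N). The cases $\cc V=0$ and $\cc V=\Alg_k$ are trivial. For a proper subvariety with $T$-ideal $V'$ we have $N\subset F\cap V'(B)$. So by (N$'$) a power of $N$ lies in $V'(F)$. If $\cc V$ is not verbally prime, choose $V_1,V_2$ as above. Then a power of $N$ lies in $V_1(F)V_2(F)\subset V(F)=0$. If $\cc V$ is verbally prime, let $V'$ be generated by $V$ and a central polynomial. Then $V'(F)\subset I$.
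\end{proof}

\begin{proof}[Proof of the Independence Theorem]
Case (1) follows from Lemmas~\ref{refl} and~\ref{nil}.

In case (2) we have $\ff F_{\spl}=\ff F_{\surj}$. Let $\cc V$ be the variety generated by $\Re$. By the same two lemmas, it suffices to show that $\Re$ and $\cc V$ have the same functor $T$ for $\ff F_{\spl}$, because their spectra are then identical.

Let $S$ be the free object of $\Re$ on the vector space $A$, and let $S_0\subset S$ be the subalgebra generated by $A$. The projection $S\to S/(A+S^2)$ is a morphism of $\Re$ that vanishes on $A$, so it is zero. Thus $S=A+S^2$, and $S=S_0+S^n$ for all $n$. Let $\tau:S\to ES$ extend $a\mapsto ax$. Then $\tau(S_0)\subset S_0[x]$ and $\tau(S^n)\subset x^nS[x]$. Hence all coefficients of $\tau(s)$ lie in $S_0$ for every $s\in S$, and $s=\partial^1\tau(s)\in S_0$. So the map to $S$ from the free algebra of $\cc V$ on a basis of $A$ is surjective. An element of its kernel is an identity of every algebra in $\Re$, and is therefore zero. This proves (2).

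It remains to give the example over $\bb Z$. Fix a prime $p\geq5$. Let $\Re_p$ consist of the rings $R$ such that $p^nR^n\subset p^{n+1}R$ for some $n\geq1$, and hence for all larger $n$. Writing $R[p^n]$ for the ideal killed by $p^n$, the condition says that $R^n\subset pR+R[p^n]$. The category $\Re_p$ contains $\bb F_p$ and $p\bb Z$. It is clearly closed under quotients, finite products and polynomial extensions. It is closed under ideals $I\subset R$, since $p^nI^{n+1}\subset p^{n+1}I$.

Let $G$ be the equalizer of $u,v:R\to C$, with $R$ as above. The set $R_1=\{r\mid p^{n+1}(ur-vr)=0\}$ is a subring of $R$, and $p^{n+1}R_1\subset G$. If $y\in G^n$ and $y\equiv pr$ modulo $R[p^n]$, then $p^{n+1}r=p^ny\in G$, so $r\in R_1$. Therefore
$$G^{n(n+2)}\subset p^{n+2}R_1+R[p^n]\subset pG+R[p^n],$$
which gives $p^nG^{n(n+2)}\subset p^{n+1}G$. Thus $G\in\Re_p$, and $\Re_p$ is admissible.

Let $tR$ be the ideal of $p$-power torsion elements of $R$. For an extension $F\to R\to C$ in $\Re_p$, the ring $tR/tF$ is an ideal of $tC$. Let $S$ be the quotient. Applying the defining condition to the preimage of $tC$ in $R$ gives $S^n\subset pS$ for some $n$. As $S$ is $p$-power torsion, it is locally nilpotent, and so $KH(S)\simeq0$. Hence $R\mapsto KH(tR)$ is a homology theory on $\Re_p$.

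This theory vanishes on $p\bb Z$, and its natural map to $KH$ is an equivalence on $\bb F_p$. By Proposition~\ref{univ}, every morphism $j\bb F_p\to\Sigma j(p\bb Z)$ of $\cc D(\Re_p,\ff F_{\surj})$ therefore induces zero on $KH$. But the connecting morphism of $p\bb Z\to\bb Z\to\bb F_p$ does not, because $K_1(\bb Z)\to K_1(\bb F_p)$ is not surjective. So this morphism does not come from $\Re_p$.
\end{proof}

\section{Homotopy $K$-theory with supports}\label{supports}

Let $\Re=\Alg_k$, $\ff F=\ff F_{\surj}$ and $\star=st$, and write $[\![A,B]\!]=\pi_0\bb K^{st}_{\surj}(A,B)$. We follow the method of \cite[\S8]{CT}, where the case $f=1$ of the theorem below is proved on homotopy groups.

Let $M_\infty B\to\Gamma B\to\mathsf SB$ be Karoubi's cone extension. It is obtained by tensoring $B$ with an extension of torsion-free rings. We use two results of \cite{CT}. First, every $M_\infty$-invariant homology theory kills $\Gamma B$, so $\mathsf SB$ is the suspension of $B$ in $\cc D_{st}$. Second, the canonical maps $K_0\to KH_0$ induce an isomorphism
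\begin{equation}\label{KH}
\colim_nK_0((\mathsf S\Omega)^nR)\cong KH_0(R).
\end{equation}
Here the transition map $\tau:K_0(R)\to K_{-1}(\Omega R)\cong K_0(\mathsf S\Omega R)$ is given by the connecting maps of the loop and cone extensions.

Put $WB=M_\infty EB+\Gamma\Omega B\subset\Gamma EB$. There is an extension
$$M_\infty\Omega B\to WB\to M_\infty B\times\mathsf S\Omega B,$$
whose restrictions to the two factors are the loop and cone extensions. The two projections of $WB$ have kernels $\Gamma\Omega B$ and $M_\infty EB$. So the natural zig-zag
$$z:\quad B\to M_\infty B\leftarrow WB\to\mathsf S\Omega B$$
consists of equivalences in $\cc D_{st}$. We note two consequences.
\begin{itemize}
\item[(a)] For $y\in K_0(B)$, the pair $(y,-\tau y)$ has zero boundary, so it lifts to $K_0(WB)$.
\item[(b)] Every $\alpha\in[\![A,B]\!]$ is a composite of homomorphisms and inverses of homomorphisms. Indeed, by the definition of $D_{st}$ this holds for $\Omega^n\alpha$ with $n$ large. It then holds for $(\mathsf S\Omega)^n\alpha$, which $z$ identifies with $\alpha$.
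\end{itemize}

\begin{thm}\label{supp}
For $f\in k$ there are natural equivalences
$$\bb K^{st}_{\surj}(fk,B)\simeq KH(B[1/f]),\qquad
\bb K^{st}_{\surj}(k/fk,B)\simeq\fib\bigl(KH(B)\to KH(B[1/f])\bigr).$$
\end{thm}

\begin{proof}
The functor $X(B)=KH(B[1/f])$ is an $M_\infty$-invariant homology theory. By the Yoneda lemma in $\cc D_{st}$, the class $1\in KH_0(k[1/f])=\pi_0X(fk)$ defines a natural map $\Phi:\bb K^{st}_{\surj}(fk,B)\to X(B)$. Since $B$ can be replaced by $\Omega^nB$ or $\mathsf S^nB$, it suffices to show that $\Phi$ is bijective on $\pi_0$.

For $m\geq1$ let $I_m=ke_m$ be the algebra that is free of rank one over $k$, with $e_m^2=f^me_m$. The homomorphism $I_m\to fk$, $e_m\mapsto f^m$, has a kernel with zero multiplication, and its image is an ideal with nilpotent quotient. So it is an equivalence. These maps are compatible with the homomorphisms $I_{m+1}\to I_m$, $e_{m+1}\mapsto fe_m$. The rule $\phi\mapsto\phi(e_m)/f^m$ identifies $\colim_m\Hom(I_m,B)$ with the set of idempotents of $B[1/f]$.

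Hence every idempotent matrix over $B[1/f]$ has a class in $[\![fk,B]\!]$. This class is additive for block sums and is unchanged by polynomial homotopies of idempotents. By the Whitehead lemma, conjugate idempotents become homotopic after adding zero blocks. We obtain a natural homomorphism
$$\Psi:K_0(B[1/f])\to[\![fk,B]\!],$$
first for unital $B$, and then for all $B$ by means of the split extension $B\to k\oplus B\to k$. By construction $\Phi\Psi$ is the canonical map $K_0\to KH_0$, and for $B=fk$ the class $\Psi(1)$ is the identity.

By (a), applied to $B[1/f]$, and naturality, $\Psi$ takes $\tau$ to $-z$. So \eqref{KH} extends $\Psi$ to a map $\pi_0X(B)\to[\![fk,B]\!]$ that is natural for homomorphisms. By (b) it is natural for all morphisms of $D_{st}$. The composite $\Psi\Phi$ fixes the identity of $fk$, so it is the identity. The composite $\Phi\Psi$ commutes with $z$ and fixes the image of $K_0$, so it is the identity by \eqref{KH}. This proves the first equivalence.

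The equivalences for $1$ and for $f$ identify the restriction $\bb K^{st}_{\surj}(k,B)\to\bb K^{st}_{\surj}(fk,B)$ with $KH(B)\to X(B)$. Indeed, both resulting maps $\bb K^{st}_{\surj}(k,-)\to X$ correspond to $1\in\pi_0X(k)$. The second equivalence now follows from excision for $fk\to k\to k/fk$.
\end{proof}

For $k=B=\bb Z$ and $f=p$, Quillen's localization sequence turns Theorem~\ref{supp} into an equivalence $\bb K^{st}_{\surj}(\bb F_p,\bb Z)\simeq K(\bb F_p)$. On the other hand, $\bb K^{st}_{\spl}(\bb F_p,\bb Z)=0$ by \eqref{tors}.

\end{document}
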